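\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{lem}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{All exponential-rational solutions to the massive Thirring model via Darboux determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all solutions to the massive Thirring (MT) model whose components are quotients of exponential polynomials, with no assumption on boundary behavior or regularity. First, we give one determinant formula for the tau functions, with eigenvalues of arbitrary multiplicity, and show that the resulting solutions are globally smooth and obey sharp amplitude bounds. Then we prove the main result: every solution in the class is given by this formula. Finally, we extract from the formula a hierarchy of algebraic dark solitons, which solves a problem posed by Zhao and Pelinovsky. For large time, the $n$-th member splits into $\lfloor (n+1)/2\rfloor$ algebraic solitons located at the real roots of a Yablonskii--Vorob'ev polynomial.
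\end{abstract}

\section{Introduction}
The massive Thirring (MT) model \cite{Thirring}
\begin{equation}\label{MT}
\ii u_x+v+u|v|^2=0,\qquad \ii v_t+u+v|u|^2=0
\end{equation}
is an integrable nonlinear Dirac equation \cite{Mikhailov}, written here in light cone coordinates. The opposite sign of the cubic terms is reduced to (\ref{MT}) by $(u,v)\to(u^*,-v^*)$.

Its multi-soliton solutions go back to Date \cite{Date} and to Barashenkov and Getmanov \cite{BG}. Chen and Feng \cite{CF} bilinearized the model and obtained the $N$-bright and $N$-dark solitons as determinants, by two separate reductions of the KP hierarchy. Rogue waves of arbitrary order are treated in \cite{CYF}, and double algebraic and double-pole solitons in \cite{HHP,LPT}. Zhao {\it et al.} \cite{ZHFP} constructed a hierarchy of bounded rational solutions on the zero background. Most recently, Zhao and Pelinovsky \cite{ZP} found both algebraic dark solitons on a given background and left open whether they have higher-order analogues.

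All these solutions have a common form. An \emph{exponential polynomial} is a finite sum of terms $P(x,t)e^{ax+bt}$, where $P$ is a polynomial and $a,b\in\C$. We call a quotient of two such sums \emph{exponential-rational}. Any terminating Hirota expansion in exponentials and polynomials produces a solution of this kind. The works above construct particular families and, to our knowledge, the set of all such solutions has not been determined.

The goal of this paper is to determine it. We prove that \emph{an exponential-rational pair $(u,v)$ solves (\ref{MT}) on some open set if and only if it is given by the determinant formula of Theorem \ref{T1}}. In particular, it is then smooth and bounded on $\R^2$.

The determinants are of the usual Darboux type for the Kaup--Newell problem \cite{Steudel,GLL,Deg}, and amplitude bounds of a similar additive form are known for the derivative NLS equation \cite{Wright}. The main new point is the converse. Its closest precedents are the characterizations of rational, simply periodic and elliptic finite-gap potentials by trivial monodromy \cite{DG,GW,GUW}. We borrow that idea, as well as the removal of singular points of a spectral curve by Darboux transformations \cite{EK,GH}. In our setting arbitrarily many incommensurate exponentials are mixed with polynomials. Moreover, trivial monodromy and the behavior at infinity are not assumed and have to be derived from (\ref{MT}).

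The paper is arranged as follows. Section 2 gives the determinant formula and Section 3 proves its completeness. Section 4 constructs the higher-order algebraic dark solitons and analyzes their dynamics. Section 5 contains some comments.

\section{Determinant solutions in the MT model}
\subsection{Lax pairs and dressing matrices}
For real $x,t$ we write $F^*(\zeta)=\overline{F(\bar\zeta)}$, entrywise for matrices. Let $\sigma_1,\sigma_3$ be the Pauli matrices and $Q(q)=\left(\begin{smallmatrix}0&q\\q^*&0\end{smallmatrix}\right)$. A \emph{pair of sign} $\epsilon=\pm1$, on a disc or on $\R^2$, is a compatible system $\phi_x=U\phi$, $\phi_t=V\phi$ with
\[
U=\ii\big(\tfrac12\zeta^2+\alpha\big)\sigma_3+\zeta Q(q),\qquad
V=\ii\big(\tfrac\epsilon2\zeta^{-2}+\beta\big)\sigma_3-\zeta^{-1}Q(p),
\]
where $p,q,\alpha,\beta$ are smooth and $\alpha,\beta$ are real. Compatibility means
\begin{equation}\label{flat}
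q_t=\ii p+2\ii\beta q,\qquad p_x=\ii\epsilon q+2\ii\alpha p,\qquad \alpha_t-\beta_x=(|q|^2)_t .
\end{equation}
Solutions of (\ref{MT}) correspond to the \emph{MT pairs}, those with $\epsilon=1$, $p=u$, $q=v$, $2\alpha=|v|^2$ and $2\beta=|u|^2$. Both $U$ and $V$ have the symmetries
\begin{equation}\label{sym}
U(-\zeta)=\sigma_3U(\zeta)\sigma_3,\qquad U^*=\sigma_1U\sigma_1 .
\end{equation}

A \emph{dressing matrix} of degree $n$ is a matrix
\begin{equation}\label{T}
T=\begin{pmatrix}A&B\\B^*&A^*\end{pmatrix},\qquad
\begin{aligned}A&=a_n\zeta^n+a_{n-2}\zeta^{n-2}+\cdots,\\ B&=a_{n-1}\zeta^{n-1}+a_{n-3}\zeta^{n-3}+\cdots,\end{aligned}
\end{equation}
with smooth coefficients $a_0,\dots,a_n$ and $|a_n|=1$, such that $\det T$ is independent of $(x,t)$ and has no zeros on $\ii\R$. It \emph{carries} $(U,V)$ to $(\tilde U,\tilde V)$ if
\begin{equation}\label{carry}
T_x=\tilde UT-TU,\qquad T_t=\tilde VT-TV .
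\end{equation}
Products of dressing matrices are dressing matrices. So is the adjugate of $T$, which carries $(\tilde U,\tilde V)$ back to $(U,V)$. Degree zero gives the \emph{gauges} $e^{\ii\chi\sigma_3}$, which multiply $p,q$ by $e^{2\ii\chi}$ and add $\chi_x,\chi_t$ to $\alpha,\beta$.

\emph{Spectral data} for a pair consist of distinct points $\zeta_j$ with $\re\zeta_j>0$, multiplicities $n_j\ge1$, and solutions $\phi_j=(\phi_j^{(1)},\phi_j^{(2)})^T$ that are holomorphic in $\zeta$ near $\zeta_j$ and nonzero at $\zeta_j$. We require that for each $j$ there is a $j'$, possibly equal to $j$, with
\begin{equation}\label{real}
\zeta_{j'}=\bar\zeta_j,\qquad n_{j'}=n_j,\qquad \phi_{j'}=\sigma_1\phi_j^* .
\end{equation}
Put $n=\sum n_j$, $n_+=\sum_{\im\zeta_j>0}n_j$ and $\Lambda=\prod\zeta_j^{n_j}>0$. For $0\le k\le n$, let $X_k\in\C^n$ be the column with entries
\[
\frac1{l!}\,\partial_\zeta^l\big(\zeta^k\phi_j^{(s)}\big)\Big|_{\zeta=\zeta_j},\qquad 0\le l<n_j,
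\]
where $s=1$ if $n-k$ is even and $s=2$ if $n-k$ is odd. Define
\begin{equation}\label{Delta}
\Delta_k=\ii^{\,n_+}\det(X_0,\dots,X_{k-1},X_{k+1},\dots,X_n).
\end{equation}
For $n=0$ we set $\Delta_0=1$ and $\Delta_{\pm1}=0$.

\begin{lem}\label{L1}
The function $\Delta_n$ has no zeros, and $\Delta_0=\Lambda\Delta_n^*$. The coefficients $a_k=(-1)^{n-k}\Delta_k/|\Delta_n|$ define a dressing matrix with $\det T=\prod(\zeta^2-\zeta_j^2)^{n_j}$ and
\begin{equation}\label{ker}
T\phi_j=O\big((\zeta-\zeta_j)^{n_j}\big)\quad\text{for all }j .
\end{equation}
Up to a gauge on the left, it is the only dressing matrix of degree $n$ satisfying (\ref{ker}). It carries the given pair to a pair of sign $(-1)^n\epsilon$.
\end{lem}
\begin{proof}
Fix $(x,t)$ and take any $a_k$ with $\sum a_kX_k=0$. This is the first row of (\ref{ker}), and the second row follows from (\ref{real}). Hence the even polynomial $\det T$ vanishes to order $n_j$ at $\pm\zeta_j$, so
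\[
\det T=|a_n|^2\prod(\zeta^2-\zeta_j^2)^{n_j}.
\]
On $\ii\R$ we have $\det T=(-1)^n(|A|^2+|B|^2)$. Thus $a_n=0$ forces $T=0$. This proves $\Delta_n\neq0$ and the uniqueness, and Cramer's rule gives the $a_k$.

Let $\hat X_k$ be $X_k$ with the two components of each $\phi_j$ exchanged. Multiplication by $\zeta$ has determinant $\Lambda$ and takes $\hat X_k$ to $X_{k+1}$. Conjugation takes $X_k$ to $\hat X_k$, up to a row permutation of sign $(-1)^{n_+}$. Therefore $\Delta_0=\Lambda\Delta_n^*$.

Define $\tilde U,\tilde V$ by (\ref{carry}). Near $\zeta_j$, let $\Phi$ be a fundamental solution with first column $\phi_j$. Then $T\Phi=G\diag((\zeta-\zeta_j)^{n_j},1)$ with $G$ holomorphic and invertible. So $\tilde U=G_xG^{-1}$ and $\tilde V=G_tG^{-1}$ are holomorphic at $\zeta_j$. They are traceless and satisfy (\ref{sym}), so they are also holomorphic at $-\zeta_j$. The only pole of $\tilde U$ is at $\infty$, with leading term $\frac\ii2\zeta^2\sigma_3$. The only pole of $\tilde V$ is at $0$, with leading term $\frac{\ii\epsilon}2\zeta^{-2}T(0)\sigma_3T(0)^{-1}=(-1)^n\frac{\ii\epsilon}2\zeta^{-2}\sigma_3$.
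\end{proof}

\subsection{Reduction to the MT model}
To arrive at sign $+1$ we take $\epsilon=(-1)^n$. For real $\rho$ and real $c\ne0$, the \emph{seed} is the constant pair
\begin{equation}\label{seed}
q=\rho,\qquad p=\rho/c,\qquad \alpha=-\epsilon c/2,\qquad \beta=-1/(2c).
\end{equation}
It has the fundamental solution
\[
\Phi_0=\exp\Big[\Big(x-\frac{t}{c\zeta^2}\Big)L\Big],\qquad
L=\frac\ii2(\zeta^2-\epsilon c)\sigma_3+\rho\zeta\sigma_1 .
\]
Its spectral data are $\phi_j=\Phi_0\gamma_j(\zeta)$, where $\gamma_j(\zeta_j)\ne0$ and $\gamma_{j'}=\sigma_1\gamma_j^*$. Only $n_j$ Taylor coefficients of $\gamma_j$ matter, and the $\Delta_k$ are exponential polynomials.

For the matrix $T$ of Lemma \ref{L1}, the first rows of (\ref{carry}) read
\begin{align*}
A_x&=\ii(\tilde\alpha-\alpha)A+\zeta(\tilde qB^*-\rho B),\\
B_x&=\ii(\zeta^2+\tilde\alpha+\alpha)B+\zeta(\tilde qA^*-\rho A),\\
A_t&=\ii\big(\tfrac{1-\epsilon}{2}\zeta^{-2}+\tilde\beta-\beta\big)A-\zeta^{-1}(\tilde pB^*-pB),\\
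B_t&=\ii\big(\tfrac{1+\epsilon}{2}\zeta^{-2}+\tilde\beta+\beta\big)B-\zeta^{-1}(\tilde pA^*-pA).
\end{align*}
The coefficients of $\zeta^{n+1}$ and $\zeta^{-1}$ give
\begin{equation}\label{pq}
\tilde q=\frac{\rho a_n-\ii a_{n-1}}{a_n^*},\qquad \tilde p=\frac{pa_0+\ii a_1}{a_0^*}.
\end{equation}
Using (\ref{pq}) to eliminate $a_{n-1}$ and $a_1$ from the coefficients of $\zeta^n$ and $\zeta^0$, we get
\begin{align*}
(\log a_n)_x&=\ii(\tilde\alpha-\alpha-|\tilde q|^2+\rho^2),&(\log a_0)_x&=\ii(\tilde\alpha-\epsilon\alpha),\\
(\log a_n)_t&=\ii(\tilde\beta-\beta),&(\log a_0)_t&=\ii(\tilde\beta-\epsilon\beta-|\tilde p|^2+p^2).
\end{align*}
The product $a_0a_n=\epsilon\Lambda$ is constant. Adding the equations in each line therefore yields $2\tilde\alpha=|\tilde q|^2-\theta_x$ and $2\tilde\beta=|\tilde p|^2-\theta_t$, where
\begin{equation}\label{theta}
\theta=(R+c)\Big(x+\frac t{c^2}\Big)+\theta_0,\qquad R=\rho^2-\frac{1-\epsilon}2\,c,\qquad \theta_0\in\R .
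\end{equation}
Thus $e^{\ii\theta\sigma_3/2}T$ carries the seed to an MT pair. This leads to the following theorem.

\begin{theorem}\label{T1}
Take any spectral data for the seed (\ref{seed}) with $\epsilon=(-1)^n$, and put
\[
f=\frac{\Delta_0}{\Lambda},\qquad f^*=\Delta_n,\qquad
g=\frac\rho c f-\frac{\ii\Delta_1}{\Lambda},\qquad h=\rho f^*+\ii\Delta_{n-1}.
\]
Then $f$ has no zeros on $\R^2$, and
\begin{equation}\label{sol}
u=\frac g{f^*}\,e^{\ii\theta},\qquad v=\frac hf\,e^{\ii\theta}
\end{equation}
solves (\ref{MT}). With Hirota's operator $D_xg\cdot f=g_xf-gf_x$, we have
\begin{align}
(\ii D_x-R)f\cdot f^*&=-hh^*,&(\ii D_t-Rc^{-2})f^*\cdot f&=-gg^*,\label{bil1}\\
(\ii D_x-c)g\cdot f&=-hf^*,&(\ii D_t-c^{-1})h\cdot f^*&=-gf.\label{bil2}
\end{align}
Moreover,
\begin{equation}\label{bound}
|u|\le|\rho/c|+\sum n_j\re\zeta_j^{-1},\qquad |v|\le|\rho|+\sum n_j\re\zeta_j ,
\end{equation}
and each bound is attained for suitable $\gamma_j$.
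\end{theorem}
\begin{proof}
Formula (\ref{sol}) is (\ref{pq}) after the gauge. Since $a_n^2=f^*/f$, the relations above give
\[
(\log(f^*/f))_x=\ii(R-|v|^2),\qquad (\log(f^*/f))_t=\ii(|u|^2-Rc^{-2}),
\]
which is (\ref{bil1}). Inserting these expressions for $|u|^2$ and $|v|^2$ in (\ref{MT}) gives (\ref{bil2}).

Let $E=\prod(\zeta+\zeta_j)^{n_j}$. The matrix $T/E$ is unitary on $\ii\R$, and is holomorphic for $\re\zeta\ge0$ and at $\infty$. By the maximum principle its norm is at most $1$ for $\zeta>0$. As $\zeta\to+\infty$,
\[
\diag(a_n,a_n^*)^{-1}\,T/E=I+\Big(Q(a_{n-1}/a_n)-\sum n_j\zeta_j\,I\Big)\zeta^{-1}+O(\zeta^{-2}).
\]
The Hermitian matrix in brackets must be nonpositive, so $|a_{n-1}/a_n|\le\sum n_j\zeta_j$. Expanding $\Lambda T(0)^{-1}T/E$ as $\zeta\to0^+$ gives $|a_1/a_0|\le\sum n_j\zeta_j^{-1}$ in the same way. Now (\ref{bound}) follows from (\ref{pq}).

If all $\gamma_j=(e^{\ii\kappa},e^{-\ii\kappa})^T$ with $\kappa$ real, then $A+e^{-2\ii\kappa}B=a_n\prod(\zeta-\zeta_j)^{n_j}$ at the origin. Both estimates on the coefficients are then equalities, and $\kappa$ can be chosen to align the two terms in either numerator of (\ref{pq}).
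\end{proof}

\begin{remark}
For $R=\rho_2^2$ and $c=\rho_2/\rho_1$, equations (\ref{bil1})--(\ref{bil2}) are the bilinear equations of \cite{CF} for dark solitons, after $g,h$ are divided by $\rho_1,\rho_2$. For $R=0$ they are those for bright solitons, after $e^{\ii\theta}$ is absorbed in $g$ and $h$.
\end{remark}

\section{Completeness of the determinant solutions}
Throughout this section $(u,v)$ is an exponential-rational pair that solves (\ref{MT}) on an open set, hence identically. If one component vanishes then so does the other, so we assume that neither does.

\subsection{Poles of an exponential-rational solution}
Consider the $\mathbb Q$-span of the frequencies $(a,b)\in\C^2$ occurring in $u,v,u^*,v^*$. Choose a basis that contains bases of the subspaces $b=0$ and $a=0$, scaled so that the frequencies have integer coordinates. Let $y_1,\dots,y_J$ be the corresponding exponentials. The functions $x,t,y_1,\dots,y_J$ are algebraically independent, because distinct monomials in them are linearly independent. Thus $u,v,u^*,v^*$ lie in the function field
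\[
K=\C(x,t,y_1,\dots,y_J)
\]
of $(\mathbb P^1)^{J+2}$, on which $\partial_x,\partial_t$ act as derivations. Let $K_1$ be the subfield generated by $x$ and the $y_l$ that do not depend on $t$. Define $K_2$ in the same way with $x$ and $t$ exchanged.

By a \emph{divisor} we mean a prime divisor of $(\mathbb P^1)^{J+2}$. We write $\nu$ for the order of vanishing along it and call $F$ \emph{regular} there if $\nu(F)\ge0$. Both derivations preserve regularity. An element regular at every divisor is constant, and the elements with bounded poles along finitely many given divisors, and no others, form a finite-dimensional space.

The \emph{boundary} divisors are $x=\infty$, $t=\infty$ and $y_l=0,\infty$. There $F_x/F$ and $F_t/F$ are regular for all $F\ne0$. The other divisors are the primes $\varpi$ of $\C[x,t,y_1^{\pm1},\dots,y_J^{\pm1}]$. There
\[
F_x/F=\nu(F)\,\varpi_x/\varpi+\text{regular},
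\]
and similarly for $t$. If $\varpi$ divides $\varpi_t$, then $\varpi_t/\varpi$ is everywhere regular, hence constant, and $\varpi\in K_1$ up to a unit. We call such a prime an \emph{$x$-prime}, and define \emph{$t$-primes} symmetrically. The remaining primes are \emph{moving}. The same argument, applied to a coprime numerator and denominator, shows that $F_t=0$ if and only if $F\in K_1$.

Put $w=vv^*$ and $\tilde w=uu^*$. Equation (\ref{MT}) gives $w_t+\tilde w_x=0$ and
\begin{align}
-\ii u_x/u&=w+v/u,& \ii u_x^*/u^*&=w+v^*/u^*,\label{logx}\\
-\ii v_t/v&=\tilde w+u/v,& \ii v_t^*/v^*&=\tilde w+u^*/v^*.\label{logt}
\end{align}

\begin{lem}\label{L2}
After exchanging $(x,u)$ with $(t,v)$ if necessary, there are a constant $C$ and a nonzero $F\in K$ such that
\begin{equation}\label{wF}
w=C-\ii F_x/F .
\end{equation}
\end{lem}
\begin{proof}
\emph{Step 1. At a moving prime there is an integer $e$ such that $w+\ii e\varpi_x/\varpi$ and $\tilde w-\ii e\varpi_t/\varpi$ are regular.}

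Suppose that $uv^*$ and $u^*v$ are regular. Both derivations raise the order of a pole, so the equations $u_x=\ii v(1+uv^*)$ and $v_t=\ii u(1+u^*v)$ show that $u,v$ are regular. Likewise $u^*,v^*$ are regular, and $e=0$ works.

Suppose that $uv^*$ has a pole. From
\[
w\Big(1+\frac1{uv^*}\Big)=-\ii\frac{u_x}u,\qquad \tilde w\Big(1+\frac1{uv^*}\Big)=\ii\frac{v^*_t}{v^*}
\]
we see that $w+\ii\nu(u)\varpi_x/\varpi$ and $\tilde w-\ii\nu(v^*)\varpi_t/\varpi$ are regular. The double pole in $w_t+\tilde w_x=0$ gives $\nu(u)=\nu(v^*)$. A pole of $u^*v$ is treated in the same way with the other two equations.

\emph{Step 2. At an $x$-prime, $\tilde w$ is regular. If $w$ has a pole at an $x$-prime or at a boundary divisor, then $\tilde w$ vanishes there.}

At these divisors the left sides of (\ref{logt}) are regular. If $\tilde w$ has a pole, then $\nu(u/v)=\nu(u^*/v^*)=\nu(\tilde w)$, and adding gives $\nu(w)=-\nu(\tilde w)>0$. At a boundary divisor, the symmetric statement is our claim. At an $x$-prime, this conclusion contradicts $\tilde w_x=-w_t$, so $\tilde w$ is regular.

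Now suppose that $\nu(w)<0=\nu(\tilde w)$ at an $x$-prime. Then $v/u-v^*/u^*=-\ii\tilde w_x/\tilde w$ is regular, while the product $(v/u)(v^*/u^*)=w/\tilde w$ has a pole. So both factors have poles of the same order $k\ge1$, and $w$ has a pole of order $2k$. By (\ref{logx}), $u_x/u$ has a pole of order $2k$, which is impossible.

\emph{Step 3.} Let $F=\prod\varpi^{e}$ over the moving primes, and put
\[
S=w+\ii F_x/F,\qquad \tilde S=\tilde w-\ii F_t/F .
\]
By Steps 1 and 2 and their symmetric versions, at every divisor at least one of $S,\tilde S$ is regular. Hence $S_t=-\tilde S_x$ is a constant $\kappa$, and $S-\kappa t\in K_1$, $\tilde S+\kappa x\in K_2$.

If $\kappa\ne0$, then $w$ has a pole at $t=\infty$, so $\tilde w$ vanishes there. Restricting to this divisor gives $\kappa x-\ii G_t/G\in K_2$, where $G$ is the leading coefficient of $F$ in the variable $t$. This is impossible, because that element has a pole at $x=\infty$. Thus $S\in K_1$ and $\tilde S\in K_2$.

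If $S$ is constant, we are done. Otherwise $S$, and hence $w$, has a pole along an $x$-prime or a boundary divisor with a local equation $\pi\in K_1$. By Step 2, $\tilde w=\tilde S+\ii G_t/G$ vanishes there, where now $G=F\pi^{-\nu(F)}$. Specialize the generators of $K_1$ to a general point of $\pi=0$. This commutes with $\partial_t$, fixes $\tilde S$, and turns $G$ into a nonzero $\hat G\in K$. Hence $\tilde S=-\ii\hat G_t/\hat G$ and $\tilde w=-\ii\,\partial_t\log(\hat G/F)$. This is (\ref{wF}) after the exchange.
\end{proof}

\subsection{Existence of a polynomial Lax matrix}
A \emph{Lax matrix} of a pair is a traceless polynomial $N=\ii\zeta^{2d}\sigma_3+\cdots$ of degree $2d$ that has the symmetries (\ref{sym}) and satisfies $N_x=[U,N]$, $N_t=[V,N]$. With $z=\zeta^2$ we can write
\[
N=\begin{pmatrix}\ii\cA(z)&\zeta\cB(z)\\ \zeta\cB^*(z)&-\ii\cA(z)\end{pmatrix},\qquad
\cA=\cA^*,\qquad P(z)=\det N=\cA^2-z\cB\cB^* .
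\]
The polynomial $P$ is independent of $(x,t)$. The off-diagonal equations are $\cB_x=\ii(z+2\alpha)\cB-2\ii q\cA$ and $z\cB_t=\ii(\epsilon+2\beta z)\cB+2\ii p\cA$, so
\begin{equation}\label{ends}
\cB=2qz^{d-1}+\cdots,\qquad \epsilon\cB(0)=-2p\cA(0).
\end{equation}

\begin{lem}\label{L3}
The MT pair of $(u,v)$ has a Lax matrix with coefficients in $K$.
\end{lem}
\begin{proof}
The exchange in Lemma \ref{L2} interchanges $U$ and $V$ and replaces $\zeta$ by $-1/\zeta$. By (\ref{ends}), a Lax matrix of the exchanged pair can be divided by $z$ until the constant $\cA(0)$ is nonzero. Then $\zeta^{2d}N(-1/\zeta)/\cA(0)$ is a Lax matrix of the original pair. So we may assume (\ref{wF}).

\emph{Step 1. A formal solution.} If $\psi_x=U\psi$, then $r=\zeta\psi^{(2)}/\psi^{(1)}$ satisfies
\begin{equation}\label{ric}
r_x=\zeta^2v^*-\ii(\zeta^2+w)r-vr^2,
\end{equation}
and $\zeta\psi^{(1)}/\psi^{(2)}$ satisfies the conjugate equation. Equation (\ref{ric}) has a unique formal solution $r=\sum_{k\ge0}r_k\zeta^{-2k}$. Put
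\[
H=\begin{pmatrix}1&r^*/\zeta\\ r/\zeta&1\end{pmatrix},\qquad M=\ii H\sigma_3H^{-1},\qquad
M_{12}=\sum_{k\ge0}m_k\zeta^{-2k-1}.
\]
Then $M$ has the symmetries (\ref{sym}), $M^2=-I$ and $M_x=[U,M]$. The series $Y=M_t-[V,M]$ satisfies $Y_x=[U,Y]$, so its leading coefficient is diagonal. Since $\operatorname{tr}Y=\operatorname{tr}YM=0$, that coefficient vanishes. Thus $M_t=[V,M]$.

Each $m_k$ is a polynomial in $v,v^*$ and their $x$-derivatives, and each monomial has one more factor of type $v$ than of type $v^*$. So the $m_k$ have poles only at the finitely many poles of $v$ and $v^*$. At a boundary divisor or a $t$-prime, $\partial_x$ does not lower $\nu$ and $w$ is regular by (\ref{wF}). There we get $\nu(m_k)\ge\nu(v)$. The next two steps bound $\nu(m_k)$ at any other prime $\varpi$.

\emph{Step 2. Trivial monodromy.} Choose a point $(x_0,t_0,y^0)$ on the hypersurface $\varpi=0$ at which $\varpi_x\ne0$, and near which each of $u,v,u^*,v^*,F$ and the nonzero $m_k$ equals $\varpi^\nu$ times a nonvanishing holomorphic function. This excludes only countably many proper subvarieties. Multiply each exponential $y_l$ by a constant so that it takes the value $y_l^0$ at $(x_0,t_0)$. This substitution commutes with $\partial_x$ and $\partial_t$, so the pair stays compatible. The functions $u^*,v^*$ may cease to be the conjugates of $u,v$, which does not matter in Steps 2 and 3.

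Near $(x_0,t_0)\in\C^2$, the pair is now holomorphic off a curve $\xi:=x-x_0(t)=0$, and $w=-\ii e/\xi+O(1)$ with $e=\nu(F)$. In the unknowns $(\xi^{-\nu(v)-1}\psi^{(1)},\psi^{(2)})$, the system $\psi_x=U\psi$ has at most a simple pole. Its residue is triangular, with diagonal entries $e/2-\nu(v)-1$ and $-e/2$. Hence the solutions are $O(|\xi|^{-s})$ in sectors, with an integer $s$ independent of $\zeta$. Also, the monodromy along a small circle $|x-x_0|=\delta$ is $(-1)^eI+Y$ with $Y^2=0$.

Normalize the monodromy at a fixed point of the circle. Then $Y(t,\zeta)$ is entire in $\zeta$, and compatibility gives $Y_t=[V,Y]$. Because of the term $\zeta^{-2}\sigma_3$ in $V$, the lowest Taylor coefficient of $Y$ at $\zeta=0$ is diagonal. It is also nilpotent. Therefore $Y=0$.

\emph{Step 3. Bounded poles.} Let $t=t_0$, fix an integer $l\ge1$, and let $\zeta\to+\infty$. Let $r^{[l]}=\sum_{k\le l}r_k\zeta^{-2k}$, and solve (\ref{ric}) with the value $r^{[l]}$ at the top of the circle. The difference $\eta$ between this solution and $r^{[l]}$ satisfies
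\[
\eta_x=-\ii\zeta^2\eta+O(|\eta|+|\eta|^2+\zeta^{-2l}).
\]
The factor $|e^{-\ii\zeta^2x}|$ decreases as we go down either semicircle. Gronwall's inequality therefore gives $\eta=O(\zeta^{-2l})$ on both. We treat the conjugate equation in the same way, going up from the bottom.

Let $\Psi$ be the matrix whose columns are the two corresponding solutions of $\psi_x=U\psi$. It is invertible for large $\zeta$, and its determinant is constant. By Step 2, $\hat M=\ii\Psi\sigma_3\Psi^{-1}$ is single-valued in the disc, with a pole of order at most $2s$ at $x_0$. On the circle,
\[
\hat M_{12}=\sum_{k<l}m_k\zeta^{-2k-1}+O(\zeta^{-2l}).
\]
Hence $\oint\xi^jm_k\,dx=0$ for $j\ge2s$ and $k<l$. As $l$ is arbitrary, $\nu(m_k)\ge-2s$ for all $k$.

\emph{Step 4. Truncation.} The $m_k$ now lie in a finite-dimensional space, so $\sum_{k\le d}c_km_k=0$ for some $d$ and real constants $c_k$ with $c_d=1$. Write
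\[
\Big(\sum c_k\zeta^{2k}\Big)M=N+N_-,
\]
where $N$ is the polynomial part. By the relation and (\ref{sym}), $N_-=O(\zeta^{-2})$ and its $\zeta^{-2}$ coefficient is diagonal. Consequently $N_x-[U,N]=O(\zeta^{-1})$ and $N_t-[V,N]=O(\zeta^{-2})$. The first expression is a polynomial. The second has no powers below $\zeta^{-1}$, because $N(0)$ is diagonal. So both vanish.
\end{proof}

\subsection{Reduction to the seed}
\begin{lem}\label{L4}
Suppose that a pair and a Lax matrix of it have exponential-rational coefficients. Then, on some disc, a dressing matrix carries the pair to a seed.
\end{lem}
\begin{proof}
We use induction on $d$, shrinking the disc when necessary.

\emph{Case 1: $N(\zeta_1)\equiv0$ for some $\zeta_1$.} By (\ref{sym}), or by (\ref{ends}) if $\zeta_1=0$, we can divide $N$ by the minimal real polynomial of $\zeta_1^2$ in the variable $z$. This lowers $d$. Since $P=\cA^2+|z||\cB|^2$ for $z\le0$, this case occurs whenever $P$ has a root $z\le0$.

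\emph{Case 2: Case 1 fails and $P$ has a multiple root $\zeta_1^2$.} We may take $\re\zeta_1>0$. The matrix $N(\zeta_1)$ is nilpotent and nonzero, and its kernel is spanned by a solution of the pair. By (\ref{sym}), the kernels at $\zeta_1$ and $\bar\zeta_1$ define spectral data of multiplicity one, with $n=1$ if $\zeta_1$ is real and $n=2$ otherwise. Let $T$ be given by Lemma \ref{L1}, in the gauge $a_n=1$. The kernels are spanned by columns of $N$, so $T$ and the new pair are exponential-rational.

Put $\eta=\zeta-\zeta_1$ and use a basis whose first vector spans $\ker N(\zeta_1)$. Then $T=G\diag(\eta,1)$ with $G$ invertible at $\zeta_1$. The entries $N_{11},N_{22},N_{21}$ vanish at $\zeta_1$, and $N_{12}$ does not. Since $\det N=O(\eta^2)$, we get $N_{21}=O(\eta^2)$. It follows that $TNT^{-1}=O(\eta)$. By (\ref{sym}), $TNT^{-1}$ has no finite poles. It is therefore a Lax matrix of degree $2d$ for the new pair, and Case 1 applies to it.

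\emph{Case 3: $P$ has only simple roots and $P(0)\ne0$.} If $q=0$, then $p=0$ and $\alpha_t=\beta_x$, so a gauge produces a seed with $\rho=0$. Let $q\ne0$, so that $d\ge1$. We claim that $\cB/q$ is independent of $(x,t)$. This is clear for $d=1$.

For $d\ge2$, regard the coefficients of $\cA,\cB,\cB^*$ as rational functions of independent variables $x,t,y_l$. For general values of these variables, the equations $\cB(z)=0$, $Y=\cA(z)$ define an effective divisor $\mathcal D$ of degree $d-1$ on the smooth curve $Y^2=P(z)$, which has genus $d-1$. A root of $\cB$ at which $\cA$ vanishes is simple, because the roots of $P$ are simple. Hence, if a holomorphic differential $s(z)\,dz/Y$ with $\deg s\le d-2$ vanishes on $\mathcal D$, then $\cB$ divides $s$ and $s=0$. By the Riemann--Roch theorem, $\mathcal D$ is determined by its class in the Jacobian. Every rational map from an affine space to an abelian variety is constant \cite[\S3]{Milne}. So $\mathcal D$ is constant, and the claim follows.

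By (\ref{ends}), $p=\kappa q$ with a constant $\kappa$, and $\kappa\ne0$ by (\ref{flat}). In the gauge $q>0$, the first two equations of (\ref{flat}) become
\[
2\beta=-\re\kappa,\quad q_t=-q\im\kappa,\quad 2\alpha=-\epsilon\re\kappa^{-1},\quad q_x=-\epsilon q\im\kappa^{-1}.
\]
The third then gives $q_t=0$. Thus $\kappa$ is real and $q$ is constant, and we have the seed with $c=1/\kappa$.
\end{proof}

We can now state and prove the main result.

\begin{theorem}\label{T2}
Every exponential-rational pair that solves the MT model (\ref{MT}) on a nonempty open set is one of the solutions in Theorem \ref{T1}. In particular, it is real-analytic and bounded on $\R^2$.
\end{theorem}
\begin{proof}
The zero solution is the case $n=\rho=0$. Otherwise we apply Lemmas \ref{L3} and \ref{L4} and take the adjugate. On some disc we obtain a dressing matrix $T$, of degree $n$ say, that carries a seed to the MT pair of $(u,v)$. The seed has sign $(-1)^n$. If $T(\zeta_1)\equiv0$ for some $\zeta_1$, we divide $T$ by a real polynomial in $\zeta^2$ as in Case 1, and we repeat this as long as possible.

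Let $\Phi$ be the fundamental solution of the MT pair that equals $I$ at one point. Then $C(\zeta)=\Phi^{-1}T\Phi_0$ is independent of $(x,t)$, and is holomorphic and nonzero for $\zeta\ne0$. It satisfies $\det C=\det T$ and $C^*=\sigma_1C\sigma_1$.

Let $\zeta_j$ be the zeros of $\det T$ in the right half-plane and $n_j$ their multiplicities, so that $\sum n_j=n$. Let $\gamma_j$ be a column of the adjugate of $C$ that is nonzero at $\zeta_j$. Then $C\gamma_j=O((\zeta-\zeta_j)^{n_j})$. For a nonreal $\zeta_j$ we may use $\sigma_1\gamma_j^*$ at the conjugate point. For a real $\zeta_j$ we replace $\gamma_j$ by $\gamma_j+\sigma_1\gamma_j^*$ or $\ii(\gamma_j-\sigma_1\gamma_j^*)$, whichever is nonzero at $\zeta_j$. Now $\phi_j=\Phi_0\gamma_j$ are spectral data, and $T$ satisfies (\ref{ker}).

By the uniqueness in Lemma \ref{L1}, the MT pairs of $(u,v)$ and of (\ref{sol}) differ by a gauge $e^{\ii\chi\sigma_3}$. A gauge preserves $|p|$ and $|q|$, which determine $\alpha$ and $\beta$ in an MT pair. So $\chi$ is constant and can be absorbed in $\theta_0$. The two solutions agree on the disc, hence everywhere.
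\end{proof}

\section{Dynamics of algebraic dark soliton solutions}
\subsection{Algebraic dark solitons of arbitrary order}
Consider the background $(\rho_1,\rho_2)e^{\ii\theta}$ with real $\rho_1,\rho_2$, where
\[
c=\rho_2/\rho_1,\qquad \theta=(1+\rho_1\rho_2)(cx+t/c).
\]
Assume $\rho_1\rho_2(1+\rho_1\rho_2)>0$, which is the range in which dark solitons exist \cite{CF,ZP}. Let $\lambda$ be either square root of $\rho_2^2+c>0$. The two choices correspond to the two algebraic dark solitons. Put
\[
\zeta_1=\lambda+\rho_2,\qquad \mu=\frac{\lambda-\rho_2}{\lambda+\rho_2}\notin\{0,\pm1\}.
\]
For real constants $\kappa_1,\dots,\kappa_n$, let
\[
\Omega(y)=2\rho_2\lambda\Big(\frac{xy}{1+y^2}-\frac{ty}{c\zeta_1^2(1+\mu^2y^2)}\Big)+\sum_{j=1}^n\kappa_jy^{2j-1}.
\]
Define polynomials in $(x,t)$ by $\tau_{a,b}=\det(S_{2j-k})_{1\le j,k\le n}$, where $S_k=0$ for $k<0$ and
\begin{equation}\label{gen}
\sum_{k\ge0}S_ky^k=\Xi_{a,b}(y)=\exp\Big[\Omega(y)+\frac\ii2(a\arctan y+b\arctan\mu y)\Big].
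\end{equation}

We recall the facts we need about this determinant. If the generating function is $\exp(t_1y+t_3y^3+\cdots)$ and $t_k$ has weight $k$, then the determinant is homogeneous of weight $d=n(n+1)/2$. For $t_3=-4/3$ and $t_5=t_7=\dots=0$ it equals $C_n\mathcal Q_n(t_1)$, where $C_n\ne0$ and $\mathcal Q_n$ is the monic Yablonskii--Vorob'ev polynomial of degree $d$ \cite{KO}. The roots of $\mathcal Q_n$ are simple \cite{FOU}, and exactly $\lfloor(n+1)/2\rfloor$ of them are real \cite{Roff}. In particular, all $\tau_{a,b}$ have degree $d$ in $x$ and the same leading coefficient.

\begin{theorem}\label{T3}
For every $n\ge1$, the functions
\begin{equation}\label{alg}
u=\rho_1\frac{\tau_{-1,-3}}{\tau_{1,-1}}\,e^{\ii\theta},\qquad
v=\rho_2\frac{\tau_{-3,-1}}{\tau_{-1,1}}\,e^{\ii\theta}
\end{equation}
form a smooth bounded solution of (\ref{MT}). For fixed $t$, both quotients are $1+O(|x|^{-1})$.
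\end{theorem}
\begin{proof}
Changing the signs of $\rho_1,\rho_2,\lambda$ together, we may assume $\zeta_1>0$. Let $(\rho,\rho')=(\rho_2,\lambda)$ for even $n$ and $(\rho,\rho')=(\lambda,\rho_2)$ for odd $n$. Then $\rho'^2=\rho^2+\epsilon c$ and $R=\rho_2^2$, so (\ref{theta}) is the background phase. Put
\[
\omega=\frac{1+\ii y}{1-\ii y},\qquad s(y)=\rho+\rho'\omega=\zeta_1\frac{1+\ii\epsilon\mu y}{1-\ii y},\qquad \zeta^2=s(y)s(-y).
\]
Then $y^2$ is a local coordinate at $\zeta=\zeta_1$, and $s(y)=\zeta e^{2\ii\vartheta}$ with $2\vartheta=\arctan y+\epsilon\arctan\mu y$. The vector $\mathbf e(y)=(e^{\ii\pi/4-\ii\vartheta},e^{-\ii\pi/4+\ii\vartheta})^T$ is an eigenvector of $L$ with eigenvalue $2\rho\rho'y/(1+y^2)$. Hence
\[
\phi_1=y^{-1}\big[e^{\Omega(y)}\mathbf e(y)-e^{-\Omega(y)}\mathbf e(-y)\big]
\]
solves the seed pair. It is even in $y$, is nonzero at $y=0$, and satisfies $\phi_1=\sigma_1\phi_1^*$. We apply Theorem \ref{T1} with the single point $\zeta_1$ and $n_1=n$.

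For $A,B$ of the form (\ref{T}), let
\[
W=A-\ii s(y)B/\zeta\quad(n\text{ even}),\qquad W=B+\ii s(-y)A/\zeta\quad(n\text{ odd}).
\]
Then $(A,B)\mathbf e$ equals $\mathbf e^{(1)}W$ or $\mathbf e^{(2)}W$, respectively. The function $W$ is a Laurent polynomial in $\omega$ with exponents from $-\lceil n/2\rceil$ to $\lfloor n/2\rfloor$. So
\[
W=\frac{\Pi(y)}{(1+\ii y)^{\lceil n/2\rceil}(1-\ii y)^{\lfloor n/2\rfloor}},\qquad \deg\Pi\le n .
\]
The constant linear map $(a_k)\mapsto\Pi$ is bijective, since $\mathbf e(y)$ and $\mathbf e(-y)$ are independent for small $y\ne0$. The lowest and highest coefficients of $W$ are nonzero constant multiples of $a_n$ and $\rho a_n-\ii a_{n-1}$. Its values at $y=\ii/\mu$ and $y=-\ii/\mu$ are $a_0$ and $a_0+\ii ca_1/\rho$. Taking $a_k=(-1)^{n-k}\Delta_k$, we conclude that $f^*,h,f,g$ are nonzero constant multiples of $\Pi(\ii)$, $\Pi(-\ii)$, $\Pi(\ii/\mu)$, $\Pi(-\ii/\mu)$.

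For both parities, $e^{\Omega}(A,B)\mathbf e$ is $\Pi\,\Xi_{-1,-1}$ times a fixed even function that is nonzero at $y=0$. Thus (\ref{ker}) says that the coefficients of $y,y^3,\dots,y^{2n-1}$ in $\Pi\,\Xi_{-1,-1}$ vanish. By Cramer's rule and column operations, $\Pi(y_0)$ is a constant times $y_0^n\det(S_{2j-k})$, where the generating function is now $(1-y/y_0)\Xi_{-1,-1}$. An even factor with constant term $1$ does not change this determinant, and $1\pm\ii y=\sqrt{1+y^2}\,e^{\pm\ii\arctan y}$. Hence $f^*,h,f,g$ are constant multiples of $\tau_{1,-1}$, $\tau_{-3,-1}$, $\tau_{-1,1}$, $\tau_{-1,-3}$.

This proves (\ref{alg}) with some constants $k_1,k_2$ in place of $\rho_1,\rho_2$. Letting $x\to\infty$ in (\ref{bil1}) and (\ref{MT}) gives $|k_2|=|\rho_2|$ and $k_2=ck_1$. The common phase is removed by the choice of $\theta_0$.
\end{proof}

\subsection{Large-time dynamics}
We use a scaling argument of the kind developed for rogue wave patterns in \cite{YY}. Define the real quantities
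\[
\xi=2\rho_2\lambda\Big(x-\frac t{c\zeta_1^2}\Big)+\kappa_1,\qquad
\ell=\Big(\frac{6\rho_2^2\lambda^2\,t}{c\zeta_1^4}\Big)^{1/3}.
\]

\begin{theorem}\label{T4}
As $t\to\pm\infty$, the solution (\ref{alg}) satisfies, uniformly in $x\in\R$,
\begin{align*}
\frac{u}{\rho_1e^{\ii\theta}}&=1-\sum_\eta\frac{\ii(1+\mu)}{\xi-\ell\eta+\frac\ii2(1-\mu)}+O(|t|^{-1/3}),\\
\frac{v}{\rho_2e^{\ii\theta}}&=1-\sum_\eta\frac{\ii(1+\mu)}{\xi-\ell\eta-\frac\ii2(1-\mu)}+O(|t|^{-1/3}),
\end{align*}
where $\eta$ runs over the $\lfloor(n+1)/2\rfloor$ real roots of $\mathcal Q_n$. For large $|t|$ the quotients in (\ref{alg}) are in lowest terms, so their degree in $x$ is exactly $n(n+1)/2$.
\end{theorem}
\begin{proof}
In (\ref{gen}) we have $t_1=\xi+\frac\ii2(a+b\mu)$, $t_3=-\frac43\ell^3+O(1+|\xi|)$, and $t_k=O(|\ell|^3+|\xi|)$ for $k\ge5$. Put $Z=1+|\xi/\ell|$. By homogeneity, for real or complex $x$,
\begin{equation}\label{est}
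C_n^{-1}\ell^{-d}\tau_{a,b}=\mathcal Q_n(t_1/\ell)+O(\ell^{-2}Z^d).
\end{equation}
For real $x$, the denominators in (\ref{alg}) have $\im t_1=\pm(1-\mu)/2\ne0$. Since the roots of $\mathcal Q_n$ are simple, $|\mathcal Q_n(t_1/\ell)|$ is at least a positive constant times $|\ell|^{-1}Z^d$. Passing from a denominator to its numerator shifts $t_1$ by $-\ii(1+\mu)$. By Taylor's formula, each quotient therefore equals
\[
1-\frac{\ii(1+\mu)}{\ell}\,\frac{\mathcal Q_n'(t_1/\ell)}{\mathcal Q_n(t_1/\ell)}+O(|\ell|^{-1}),
\]
with $t_1$ taken from the denominator. We expand in partial fractions. The nonreal roots contribute $O(|\ell|^{-1})$, and the real roots give the stated sums.

By (\ref{est}) and Rouch\'e's theorem, the $d$ complex zeros of $\tau_{a,b}$ lie at $t_1=\ell\eta+O(|\ell|^{-1})$, where $\eta$ runs over all roots of $\mathcal Q_n$. Since $1+\mu\ne0$, numerator and denominator have no common zero.
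\end{proof}

For $n=1$ the formulas of Theorem \ref{T4} are exact and describe the algebraic dark solitons of \cite{CF,ZP}. For general $n$, the solution consists asymptotically of $\lfloor(n+1)/2\rfloor$ copies of this soliton, whose mutual distances grow like $|t|^{1/3}$. On the zero background the corresponding scale is $|t|^{1/2}$ \cite{ZHFP}.

\section{Concluding Remarks}
Theorems \ref{T1} and \ref{T2} describe all exponential-rational solutions of the MT model. The bright and dark solitons of \cite{CF} and the solutions of \cite{CYF,HHP,LPT,ZHFP,ZP} are therefore special cases of (\ref{sol}), and no ansatz of this type can produce a further solution or a singular one. Theorems \ref{T3} and \ref{T4} supply the hierarchy asked for in \cite{ZP}.

Different data in Theorem \ref{T1} can give the same solution, and we have not sought a normal form. The proof of trivial monodromy relies on the pole of $V$ at $\zeta=0$, where $U$ is regular. It would be interesting to carry the argument over to other models with this feature, such as the sine-Gordon and Fokas--Lenells equations.

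\end{document}
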